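\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\B}{\mathbb{B}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\MajSup}{\textsc{Win-Or-Tie-Prop}}
\DeclareMathOperator{\sgn}{sgn}

\title{Finding a Policy That Survives a Vote by Pairing Proposals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When $n$ voters decide $t$ binary issues, the policy that follows the majority on each issue can lose a vote on the package as a whole. Constantinescu and Wattenhofer proved that some policy within Hamming distance $\floor{(t-1)/2}$ of it does not lose, and even wins unless every issue is tied. They also showed that such a policy can be found in deterministic polynomial time, and that deciding whether a smaller distance is achievable is NP-hard. We give short proofs of these results. Existence follows from a single sum, evaluated by pairing policies that differ in one issue. The same pairing yields a greedy algorithm using $O(nt+t^2)$ arithmetic operations. Hardness follows from a reduction with one type of constraint.
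\end{abstract}

\section{Introduction}

A village council once had three questions before it. The clerk polled the five councillors, found a majority for ``yes'' on each question, and drafted the resolution accordingly. To his surprise it was voted down, because three councillors each disliked two of its three clauses (Figure~\ref{fig:example}). How much of the draft must the clerk give up to get it through, and how should he find the new text?

\begin{figure}[ht]
\centering
\begin{tabular}{c|ccc}
 & 1 & 2 & 3\\ \hline
$v_1$ & $+$ & $-$ & $-$\\
$v_2$ & $-$ & $+$ & $-$\\
$v_3$ & $-$ & $-$ & $+$\\
$v_4$ & $+$ & $+$ & $+$\\
$v_5$ & $+$ & $+$ & $+$
\end{tabular}
\caption{The standard instance of Anscombe's paradox, also used in \cite{CW}. The policy $(+,+,+)$ loses two votes to three, whereas $(+,-,+)$ wins four to one.}
\label{fig:example}
\end{figure}

The clerk has met Anscombe's paradox \cite{Anscombe}. In general there are $n$ voters and $t$ binary issues. A voter supports a policy when agreeing with it on more than half of the issues, opposes it when agreeing on fewer than half, and otherwise abstains. Constantinescu and Wattenhofer \cite{CW} answered the clerk's questions: he can always keep more than half of the clauses, he can find such a text efficiently, and it is NP-hard to tell whether he can keep one more than this guarantees.

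\medskip
\noindent\textbf{Our Contribution.}
We give simpler, self-contained proofs of the three statements that \cite{CW} calls its main results: hardness (Theorem~\ref{thm:hard}), existence (Theorem~\ref{thm:exist}) and the deterministic algorithm (Theorem~\ref{thm:algo}). Each is proved at its original strength.

The earlier existence argument works in the half of the cube that lies close to issue-wise majority. It sets up two random experiments there, evaluates the first, and transfers the answer to the second through a bijection built separately for each voter. We observe that the quantity of interest is unchanged when a policy is replaced by its opposite, so it can be summed over the \emph{whole} cube. There each issue can be flipped freely, and pairing the policies that differ in one issue evaluates the sum at once. The auxiliary experiment, the voter-wise bijections and the binomial coefficients are no longer needed.

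The algorithm benefits in the same way. The one in \cite{CW} first selects the number of agreements with issue-wise majority and then conditions on that number throughout. Ours fixes the issues one at a time with no side constraint, and flips the result at the end if necessary.

For hardness, two voters per constraint replace the four families of inequalities and the two rebalancing stages of \cite{CW}. We do not revisit the secondary results of that paper, such as parameterized complexity, larger thresholds and the randomized algorithm.

\subsection{Related Work}

Wagner \cite{Wagner} and Laffond and Lain\'e \cite{LL} give conditions under which the paradox cannot occur. Fritsch and Wattenhofer \cite{FW} were the first to bound how far one must retreat when it does. They prove existence for odd $t$ through a binomial identity, in which a policy with $k$ agreements has weight $2k-t$. The tight example in our Lemma~\ref{lem:gadget} is theirs. Constantinescu and Wattenhofer \cite{CW} explain the identity probabilistically and add abstentions, strict wins, algorithms and hardness. Our score $\Phi$ is their random variable $Y$, and our Lemma~\ref{lem:sum} is equivalent to their formula for its mean, apart from the value of the constant. They also flip a single issue when evaluating their auxiliary experiment; we apply this step directly to the score.

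Baharav, Constantinescu and Wattenhofer \cite{BCW} extend existence to weighted issues, and theirs is the simplest earlier proof we know. As we recall it, it streamlines the bijection of \cite{CW} by writing it as a coordinatewise product with the ballot or its opposite, and keeps the two experiments. Our argument covers weighted issues too, as noted at the end of Section~\ref{sec:exist}.

The tools we use are classical. Our pairing is the usual count of pivotal configurations behind the Banzhaf index \cite{Banzhaf} and the Chow parameters \cite{Chow}, that is, the degree-one Fourier coefficients of majority \cite{ODonnell}. The greedy step is, as in \cite{CW}, the method of conditional expectations \cite{ES}.

The hardness proof of \cite{CW} adapts a reduction of Elkind, Ghosh and Goldberg \cite{EGG}, whose result is given a simpler proof in \cite{BCW}. From \cite{CW} we keep three devices: duplicated variables, pairs of nearly opposite voters, and copies of the tight example to force unanimity. The saving comes from starting with homogeneous equations instead of Independent Set.

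\section{Preliminaries}

Let $[m]=\{1,\dots,m\}$ and $\B=\{-1,+1\}$. We write $\one$ for the all-ones vector and set $\sgn(0)=0$. A \emph{profile} $\calP$ is an $n\times t$ matrix, $t\ge1$, whose rows $v_1,\dots,v_n\in\B^t$ are the ballots. A \emph{policy}, or \emph{proposal}, is a vector $p\in\B^t$. Voter $i$ supports $p$, opposes it or abstains according as $\ip{v_i}{p}$ is positive, negative or zero. Support minus opposition is therefore
\[
b_{p,\calP}=\sum_{i=1}^n\sgn\ip{v_i}{p}.
\]
We call $p$ \emph{winning} if $b_{p,\calP}>0$ and \emph{non-losing} if $b_{p,\calP}\ge0$.

Negating an issue in all ballots and proposals changes no vote. We may thus assume that all column sums of $\calP$ are non-negative, so that $\one$ is the issue-wise majority. The sum $\Delta$ of all entries of $\calP$ is then non-negative, and it is zero only if every issue is tied.

Let $|p|$ be the number of entries $+1$ in $p$, and let $b_p=\sum_j p_j=2|p|-t$. Then
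\[
|p|\ge\floor{t/2}+1\iff b_p>0,
\qquad
|p|\ge\floor{t/2}+2\iff b_p\ge3.
\]
The first condition says that $p$ is within Hamming distance $\floor{(t-1)/2}$ of $\one$. Following \cite{CW}, the problem $k$-\MajSup{} asks whether a given profile, with issue-wise majority $\one$, has a non-losing proposal with $|p|\ge k$.

The next example shows that $\floor{t/2}+2$ agreements cannot be guaranteed. For $t=3$ it is Figure~\ref{fig:example}.

\begin{lemma}[\cite{FW}]\label{lem:gadget}
Let $G$ be the profile with $t-1$ ballots $\one$ and, for each $j\in[t]$, one ballot that is $+1$ only on issue $j$. Every column of $G$ sums to $1$, and $b_{p,G}=-1$ whenever $b_p\ge3$.
\end{lemma}

\begin{proof}
Each column has $t$ entries $+1$ and $t-1$ entries $-1$. If $b_p\ge3$, the $t-1$ ballots $\one$ support $p$. The other $t$ ballots oppose it, since their inner products with $p$ are $2p_j-b_p<0$.
\end{proof}

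\section{One More Agreement is Hard}

We use one external fact. Given a family of three-element subsets of a finite set, it is NP-complete to decide whether some set meets each of them in exactly one element. This is One-in-Three SAT without negations; see \cite{Schaefer} and \cite[Problem LO4]{GJ}. We first put it in a well-known homogeneous form. Say that $z\in\B^m$ \emph{balances} a family $\calF$ of subsets of $[m]$ if $\sum_{j\in S}z_j=0$ for all $S\in\calF$. In that case $-z$ balances $\calF$ as well.

\begin{lemma}\label{lem:balance}
Deciding whether some $z\in\B^m$ balances a given family is NP-hard, even for odd $m$.
\end{lemma}

\begin{proof}
Add one common new element $*$ to all the triples. We may require $z_*=+1$, and then $z$ balances the new family exactly when each original triple has one entry $+1$. If needed, an unused element makes $m$ odd.
\end{proof}

\begin{theorem}\label{thm:hard}
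$(\floor{t/2}+2)$-\MajSup{} is NP-hard, even if $t$ is odd and the parity of $n$ is prescribed.
\end{theorem}

\begin{proof}
Take an instance $\calF$ of Lemma~\ref{lem:balance}. We may assume $\varnothing\in\calF$. Put $M=|\calF|$ and $t=2m+1$, and write proposals as $p=(a,z,z')$ with $a\in\B$ and $z,z'\in\B^m$. For $S\in\calF$ let
\[
L_S=\sum_{j=1}^m(z_j-z'_j)-2\sum_{j\in S}z_j .
\]
All $2m$ coefficients of $L_S$ are $\pm1$, so there are two ballots whose inner products with $p$ are $a+L_S$ and $a-L_S$. Since $L_S$ is even, their two votes add up to $2a$ if $L_S=0$, and cancel otherwise.

Let $\calP$ consist of these $M$ pairs and $r$ copies of $G$, where $r\in\{2M-1,2M\}$. The number of voters is $2M+r(2t-1)$, so the choice of $r$ sets its parity. Each pair has non-negative column sums, so all column sums of $\calP$ are positive.

If $b_p\ge3$, then Lemma~\ref{lem:gadget} gives
\[
b_{p,\calP}=2a\cdot|\{S\in\calF:L_S=0\}|-r .
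\]
Hence such a $p$ is non-losing exactly when $a=1$ and every $L_S$ vanishes. In that case $z$ balances $\calF$, because $L_\varnothing-L_S=2\sum_{j\in S}z_j$.

Conversely, suppose $z$ balances $\calF$. As $m$ is odd, we can negate $z$ if necessary to get $\sum_jz_j\ge1$. Then $p=(1,z,z)$ has $b_p\ge3$ and makes every $L_S$ vanish, so it is non-losing.
\end{proof}

\section{The Guarantee of $\floor{t/2}+1$ Agreements}

We want a proposal for which $b_p$ is positive and $b_{p,\calP}$ is positive, or at least non-negative. Give each $p\in\B^t$ the \emph{score}
\[
\Phi(p)=b_p\cdot b_{p,\calP}.
\]
Negating $p$ negates both factors, so $\Phi(-p)=\Phi(p)$. We first add up all the scores, which proves existence, and then add them up over subcubes, which gives the algorithm.

\subsection{Pairing Proposals and a Counting Proof}\label{sec:exist}

\begin{lemma}\label{lem:sum}
$\sum_{p\in\B^t}\Phi(p)=c\Delta$, where $c>0$ depends only on $t$.
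\end{lemma}

\begin{proof}
The left side is the sum, over all ballots $v$ and issues $j$, of $\sum_p p_j\sgn\ip{v}{p}$. It suffices to show that this inner sum is $c\,v_j$. Pair up the proposals that differ only in issue $j$. With $s=\sum_{h\ne j}v_hp_h$, a pair contributes
\[
\sgn(s+v_j)-\sgn(s-v_j)=v_j\,\bigl[\sgn(s+1)-\sgn(s-1)\bigr].
\]
As the pair varies, the $t-1$ terms of $s$ take every pattern of signs once, whatever $v$ and $j$ are. So the brackets add up to a number $c$ that depends only on $t$. No bracket is negative, and the alternating pattern, with $s\in\{0,1\}$, gives a positive one. Hence $c>0$.
\end{proof}

\begin{theorem}\label{thm:exist}
If $\Delta\ge0$, some proposal with $|p|\ge\floor{t/2}+1$ is non-losing. If $\Delta>0$, some such proposal is winning.
\end{theorem}

\begin{proof}
Opposite proposals have equal scores, and those with $b_p=0$ score zero. Thus Lemma~\ref{lem:sum} gives
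\[
\sum_{p\,:\,b_p>0}b_p\cdot b_{p,\calP}=c\Delta/2 .
\]
This is a non-empty combination of the numbers $b_{p,\calP}$ with positive weights. So one of them is non-negative if $\Delta\ge0$, and one is positive if $\Delta>0$.
\end{proof}

\noindent\textbf{Weighted issues.}
The same argument gives the extension of \cite{BCW}. Suppose that all inner products, including $b_p=\ip{\one}{p}$, use common weights $w_j\ge0$, not all zero. The bracket becomes $\sgn(s+w_j)-\sgn(s-w_j)$, and its total $c_j\ge0$ still does not depend on the ballot. The scores then add up to $\sum_jw_jc_j\Delta_j$, where $\Delta_j\ge0$ is the sum of column $j$. As above, some non-losing proposal agrees with $\one$ on more than half of the weight. It can be taken to be winning if $c_j\Delta_j>0$ for some $j$.

\subsection{A Greedy Polynomial Algorithm}

For a prefix $q\in\B^\ell$ with $0\le\ell\le t$, let $W(q)$ be the total score of the proposals that begin with $q$. To compute it, define
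\[
g_m(s)=\sum_{x\in\B^m}\sgn(s+x_1+\dots+x_m).
\]
These integers obey Pascal's rule: $g_0(s)=\sgn(s)$ and $g_m(s)=g_{m-1}(s+1)+g_{m-1}(s-1)$.

\begin{lemma}\label{lem:prefix}
Let $m=t-\ell$, $b_q=\sum_{j\le\ell}q_j$, $s_i=\sum_{j\le\ell}v_{i,j}q_j$ and $r_i=\sum_{j>\ell}v_{i,j}$. Then
\[
W(q)=\sum_{i=1}^n\Bigl(b_q\,g_m(s_i)+r_i\bigl[g_{m-1}(s_i+1)-g_{m-1}(s_i-1)\bigr]\Bigr),
\]
where the term with $r_i$ is omitted if $m=0$.
\end{lemma}

\begin{proof}
Fix $i$ and sum over the proposals $p$ that begin with $q$. The products $v_{i,j}p_j$ with $j>\ell$ take every pattern of signs once, so $\sgn\ip{v_i}{p}$ sums to $g_m(s_i)$. For $j>\ell$, the pairing of Lemma~\ref{lem:sum} shows that $p_j\sgn\ip{v_i}{p}$ sums to $v_{i,j}$ times the bracket. Now use $b_p=b_q+\sum_{j>\ell}p_j$.
\end{proof}

\begin{theorem}\label{thm:algo}
A non-losing proposal with $|p|\ge\floor{t/2}+1$, which is winning if $\Delta>0$, can be computed deterministically in polynomial time. Specifically, $O(nt+t^2)$ arithmetic operations on integers of $O(t+\log n)$ bits suffice.
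\end{theorem}

\begin{proof}
Suppose first that $\Delta>0$. By Lemma~\ref{lem:sum}, the empty prefix has $W>0$. Since $W(q)=W(q,+1)+W(q,-1)$, we can append one entry at a time while keeping $W$ positive. After $t$ steps we hold a proposal $p$ with $\Phi(p)>0$. Then $b_p$ and $b_{p,\calP}$ are both positive or both negative, and we output $p$ or $-p$ accordingly.

If $\Delta=0$, add one voter with ballot $\one$, which makes $\Delta$ positive, and proceed as before. The output wins by at least one vote, so it does not lose once that voter is removed.

For the running time, Pascal's rule tabulates $g_m(s)$ for $0\le m\le t$ and $|s|\le t-m$ with $O(t^2)$ additions. Each of the $t$ steps then updates $b_q$, the $s_i$ and the $r_i$, and applies Lemma~\ref{lem:prefix}, in $O(n)$ operations. All numbers involved have absolute value $O(nt2^t)$.
\end{proof}

\section{Conclusions and Future Work}

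The positive results of \cite{CW} rest on one fact: summed over all policies, switching an issue from ``no'' to ``yes'' changes the vote by a fixed positive multiple of that issue's margin. Counting over the whole cube makes this fact immediate, and both existence and a greedy algorithm follow from it.

Our algorithm is still a derandomized averaging argument, so we do not claim to answer the request in \cite{CW} for a fully constructive method. It also uses integers of about $t$ bits. It would be interesting to know whether an equally simple algorithm can work with $O(\log(nt))$-bit counters.

\end{document}
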